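\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\neps}{\mathrel{\not\!\varepsilon}}
\newcommand{\force}{\Vdash}
\newcommand{\bbot}{{\bot\hspace{-0.55em}\bot}}
\newcommand{\ps}{\mathbin{\cdot}}
\newcommand{\ZFe}{ZF$_\varepsilon$}
\newcommand{\MM}{{\cal M}}
\newcommand{\KK}{{\cal K}}
\newcommand{\Sc}{{\cal S}}
\newcommand{\WW}{{\cal W}}
\newcommand{\RR}{{\cal R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\QP}{\mathrm{QP}}
\newcommand{\rk}{\mathop{\rm rk}\nolimits}
\newcommand{\val}{\mathop{\rm val}\nolimits}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\kk}{\mathsf{k}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{On classical realizability models of ZF\\
which change the constructible universe}
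\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle\noindent
{\small{\bfseries Abstract.} Krivine proved that classical realizability, like forcing, cannot change the
theory of the constructible universe. We show that this limitation disappears when the realizability algebra is
a proper class of the ground model, and we determine exactly which theories are then obtained. The ground model
is $V_\kappa$, where $\kappa$ has a partition property compatible with $V=L$.\\
An extension of ZF is realized by a coherent class algebra if, and only if, each of its finite parts has a
transitive model. There is even a single class algebra, with countably many proof-like terms, such that every
transitive model of ZF is elementarily equivalent to one of its realizability models. Thus realizability can
change the theory of $L$ and falsify a true $\Sigma^1_2$ sentence. No generic or symmetric extension, by a set or
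by a class of conditions, can do either.}

\section*{Introduction}\noindent
Classical realizability~\cite{K2} builds a model of ZF from a ground model and a \emph{realizability algebra}.
Forcing is a special case. A realizability model may have new ordinals and even new integers, so one may hope that
the method reaches theories which forcing does not. Karagila~\cite{Kar} asks whether it is really a new tool, and
Matthews~\cite{Mat} observes that the independence results obtained with it can also be obtained with symmetric
extensions. Krivine~\cite{K3} found a general obstacle: the constructible universe of a realizability model is
elementarily equivalent to that of the ground model.

\smallskip\noindent
In these works, the algebra is a set of the ground model. Here, its terms and stacks will form proper classes.
For forcing, passing to classes leaves the obstacle in place. One gets very general outer models~\cite{Sta}, but
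they have the ordinals of the ground model, and hence its constructible sets.

\smallskip\noindent
For realizability, the outcome is different. Call a theory \emph{locally transitive} if each of its finite subsets
has a transitive model. We prove that \emph{the extensions of ZF which are realized by coherent class algebras are
exactly the locally transitive ones} (theorem~\ref{main}). These are also the extensions of ZF which are consistent
with the true $\Pi^1_2$ sentences. No form of choice is required of them.

\smallskip\noindent
We add one instruction for each axiom, and define the pole inductively so that the instruction realizes the axiom.
Geoffroy~\cite{Geo} used this idea to realize first order theories of the Boolean algebra $\gimel2$; constants
attached to formulas already occur in the games of~\cite{K1}. The difficulty is to prove coherence. For this we
interpret the algebra in a structure which is coded in a small transitive model of the desired axioms. This
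structure is generated by indiscernibles of Silver's kind~\cite[\S9]{Kan}, but only a recursive part of their theory is
used, in the spirit of Girard's $\Pi^1_2$-logic~\cite{Gir}. In order to avoid the axiom of choice, most generators are
indexed like the atoms of Mostowski's ordered model~\cite{Jec}.

\smallskip\noindent
The theorem measures the reach of the method. It gives no new consistency proof, since the transitive models are
used in the proof of coherence. Also, we do not claim that our pole is first order definable in the ground model.

\subsection*{The ground model}\noindent
We work in ZFC. The ground model is $\MM=V_\kappa$, where $\kappa$ is inaccessible. A \emph{class} is any subset
of~$\MM$. We assume the following Erd\H{o}s property:

\smallskip\noindent
(E)\quad\emph{Let $\alpha$ be a countable ordinal, $C\subseteq\kappa$ a closed unbounded set of infinite ordinals, and
$f$ a function on the non empty finite subsets of $C$ such that $f(s)<\min s$. There is a set $H\subseteq C$ of order type
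$\alpha$ such that, for $s\subseteq H$, $f(s)$ depends only on the size of~$s$.}

\smallskip\noindent
{\small{\bfseries Remark.} A measurable cardinal satisfies (E), by Rowbottom's theorem. By Silver's absoluteness
argument, (E) passes from $V$ to $L$ (see~\cite[\S7, \S9]{Kan}). So one may assume $V=L$, as in~\cite{K3}.}

\subsection*{Class algebras}\noindent
We follow the definitions of~\cite{K2,K4}. A realizability algebra has a set $\Lambda$ of \emph{terms}, a set $\Pi$ of
\emph{stacks}, and \emph{processes} $t\star\pi$. The steps of execution are:
$$\begin{array}{ll}
(t)u\star\pi\succ t\star u\ps\pi & \mathsf{I}\star t\ps\pi\succ t\star\pi\\
\mathsf{K}\star t\ps u\ps\pi\succ t\star\pi & \mathsf{W}\star t\ps u\ps\pi\succ t\star u\ps u\ps\pi\\
\mathsf{C}\star t\ps u\ps v\ps\pi\succ t\star v\ps u\ps\pi\qquad & \mathsf{B}\star t\ps u\ps v\ps\pi\succ t\star(u)v\ps\pi\\
\mathsf{cc}\star t\ps\pi\succ t\star\kk_\pi\ps\pi & \kk_\pi\star t\ps\varpi\succ t\star\pi
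\end{array}$$
The \emph{pole} $\bbot$ is a set of processes, which contains a process whenever it contains its reduct. The set $\QP$ of
\emph{proof-like terms} contains the six combinators $\mathsf{B},\mathsf{C},\mathsf{I},\mathsf{K},\mathsf{W},\mathsf{cc}$ and
is closed under application. The algebra is \emph{coherent} if, for each $\theta\in\QP$, some process $\theta\star\pi$ is
outside~$\bbot$. We call it a \emph{class algebra} if $\Lambda,\Pi\subseteq\MM$.

\smallskip\noindent
Fix any countable set of functions $\MM^n\to\MM$, containing those definable in $\MM$ without parameters. These are our
\emph{function symbols}. Formulas are written with them, the relations $\neps,\notin,\subset$ and the logical
symbols $\bot,\to,\forall$. The \emph{individuals} are the elements of $\MM$, and truth values are defined in the usual way:
$$\|\bot\|=\Pi\,;\qquad\|a\neps b\|=\{\pi\in\Pi\;;\;(a,\pi)\in b\}\,;$$
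$$\|F\to G\|=\{t\ps\pi\;;\;t\force F,\ \pi\in\|G\|\}\,;\qquad\|\forall x\,F[x]\|=\textstyle\bigcup_{a\in\MM}\|F[a]\|\,;$$
$$\|a\subset b\|=\|\forall z(z\notin b\to z\neps a)\|\,;\qquad
\|a\notin b\|=\|\forall z(z\subset a\to(a\subset z\to z\neps b))\|.$$
The last line is a definition by induction on ranks, and $t\force F$ means that $t\star\pi\in\bbot$ for all $\pi\in\|F\|$.
A formula is \emph{realized} if some proof-like term realizes it. The realized formulas are closed under classical
deduction. A \emph{realizability model} ${\cal N}$ is a two-valued model of these formulas.

\smallskip\noindent
{\bfseries Notations.} We write $x\eps y$ and $x\in y$ for the negations of $x\neps y$ and $x\notin y$, and $x\simeq y$ for
$x\subset y\land y\subset x$. A \emph{sentence of ZF} is written with $\in$, and with $\simeq$ for equality. The corresponding
reduct of ${\cal N}$ is denoted by ${\cal N}_\in$.

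\smallskip\noindent
The theory \ZFe, which proves the axioms of ZF~\cite{K2}, has three groups of axioms. \emph{Extensionality} consists of
$x\in y\leftrightarrow(\exists z\eps y)\,x\simeq z$ and $x\subset y\leftrightarrow(\forall z\eps x)\,z\in y$.
\emph{Foundation} is the scheme of induction on $\varepsilon$. The \emph{existence axioms} are the universal closures of:

\smallskip\noindent
\begin{tabular}{ll}
comprehension & $\exists y\forall z(z\eps y\leftrightarrow z\eps x\land F)$\\
pairing & $\exists y(x\eps y\land x'\eps y)$\\
union & $\exists y(\forall u\eps x)(\forall z\eps u)\,z\eps y$\\
power set & $\exists y\forall u(\exists v\eps y)\forall z(z\eps v\leftrightarrow z\eps x\land z\eps u)$\\
collection & $\exists y(\forall u\eps x)(\exists v\,F\to(\exists v\eps y)F)$\\
infinity & $\exists y\big(x\eps y\land(\forall u\eps y)(\exists v\,F\to(\exists v\eps y)F)\big)$.
\end{tabular}

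\smallskip\noindent
In the schemes, $F$ may contain parameters and function symbols. For a class algebra, the existence axioms are not
automatically realized, just as class forcing need not preserve ZF.

\section*{Sentences realized by every algebra}\noindent
We shall use the main result of~\cite{K3} in the following form. As noted there, the global well ordering used in
its proof may be added conservatively to ZFC.

\begin{theorem}[Krivine]\label{krivine}
Let a realizability algebra be an element of a ground model of ZFC, all the elements of which are taken as individuals.
Then the ground model and the realizability model have elementarily equivalent constructible universes.
\end{theorem}\noindent
A class algebra need not belong to $\MM$. But it is a set of the universe $V$, and we can apply the theorem there.

\begin{proposition}\label{nec}
Every class algebra realizes:\\
i)~~extensionality and foundation;\\
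ii)~~$\neg G$, for each sentence $G$ of ZF which has no transitive model.
\end{proposition}\noindent
Let ${\cal N}^+$ be any realizability model of the same algebra over the ground model~$V$. It satisfies \ZFe. Put
$U=\gimel\MM=\MM\times\Pi$. Our truth value of a formula is the one obtained over $V$ by replacing each $\forall x$ with the
restricted quantifier $\forall x^{\gimel\MM}$, and this quantifier is equivalent to $(\forall x\eps U)$. So it is enough to show that
our formulas hold in ${\cal N}^+$ when relativized to the $\varepsilon$-elements of~$U$.

\smallskip\noindent
Since $\MM$ is transitive, ${\cal N}^+$ satisfies $y\eps x\land x\eps U\to y\eps U$ (see~\cite[\S2]{K4}). This gives (i).
It also shows that $U$ is a transitive set of ${\cal N}^+_\in$, and that the relativization of $G$ says that this set
satisfies~$G$. Suppose that it does. The statement ``$G$ has a transitive model'' is $\Sigma_1$. By the L\'evy--Shoenfield
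absoluteness lemma, which is a theorem of ZF~\cite{BF}, it holds in the constructible universe of ${\cal N}^+_\in$. By
theorem~\ref{krivine}, it holds in~$L$, and so it is true. This proves (ii).
\qed

\subsection*{Elimination of $\notin$ and $\subset$}\noindent
An \emph{$\varepsilon$-formula} is a formula in which $\notin$ and $\subset$ do not occur. Following Friedman~\cite{Fri}, we express
extensional equivalence by means of bisimulations. Write $u\sim_rv$ for $(\exists w\eps r)(u\eps w\land v\eps w)$, and $x\approx y$ for
$$\exists r\Big(x\sim_ry\ \land\ \forall u\forall v\big(u\sim_rv\to(\forall u'\eps u)(\exists v'\eps v)\,u'\sim_rv'\big)\Big).$$
Let Bis be the $\varepsilon$-sentence
$$\forall x\forall y\Big(x\approx y\leftrightarrow(\forall u\eps x)(\exists v\eps y)\,u\approx v\ \land\
(\forall v\eps y)(\exists u\eps x)\,u\approx v\Big).$$
Let $F^\circ$ be the $\varepsilon$-formula obtained from $F$ by replacing $x\notin y$ with $\neg(\exists z\eps y)\,x\approx z$, and
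$x\subset y$ with $(\forall u\eps x)(\exists v\eps y)\,u\approx v$.

\begin{lemma}\label{elim}
If a class algebra realizes {\rm Bis}, it realizes $\forall\vec{x}(F\leftrightarrow F^\circ)$ for each formula~$F$.
\end{lemma}\noindent
By extensionality, $\simeq$ satisfies the equivalence which Bis asserts of $\approx$. So
$\forall y(x\simeq y\leftrightarrow x\approx y)$ follows by $\varepsilon$-induction on~$x$. Extensionality now gives the result for atomic
formulas, and hence for all formulas.
\qed

\section*{A class algebra}\noindent
Terms and stacks are freely generated, by the operations $(t)u$, $t\ps\pi$ and $\kk_\pi$, from:
\begin{itemize}
\item the six combinators, and an \emph{instruction} $\gamma_F$ for each $\varepsilon$-sentence $F$ without parameters;
\item a term $\nn_\nu$, called a \emph{token}, for each ordinal $\nu<\kappa$;
\item a stack constant $\pi_0$, and a stack constant $\sigma_a$ for each $a\in\MM$.
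\end{itemize}
A \emph{signed formula} $F^+[\vec{a}]$ or $F^-[\vec{a}]$ consists of an $\varepsilon$-formula, a sign, and values in $\MM$ for the
free variables. We usually omit $\vec{a}$; subformulas inherit these values. A \emph{position} is a pair $\eta\star\pi$, where $\pi$
is a stack and $\eta$ is a term or a signed formula. Formulas are coded by integers, and the other objects by tagged tuples. Thus all of
them belong to $\MM$, and their constructors are definable in set theory.

\smallskip\noindent
A \emph{labelling} is a function $\mu:\kappa\to\MM$. Given $\mu$, consider the following rules. In rules 5 and 9, $a$ and $b$ are the
values of the two sides of the atomic formula.

\smallskip\noindent
\begin{tabular}{rll}
 & \emph{Conclusion} & \emph{Premises}\\[2pt]
1. & a process which has a reduct & this reduct\\
2. & $\gamma_F\star\pi$ & $F^+\star\pi$\\
3. & $\nn_\nu\star\pi$, if $\mu(\nu)$ is a signed formula & $\mu(\nu)\star\pi$\\
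4. & $\bot^+\star\pi$ & none\\
5. & $(a\neps b)^+\star\pi$, if $(a,\pi)\in b$ & none\\
6. & $(F\to G)^+\star t\ps\pi$ & $F^-\star t\ps\pi$ and $G^+\star\pi$\\
7. & $(\forall x\,F)^+\star\pi$ & $F^+[a]\star\pi$, for \emph{one} $a\in\MM$\\
8. & $\bot^-\star t\ps\pi$ & $t\star\pi$\\
9. & $(a\neps b)^-\star t\ps\pi$ & all $t\star\rho$ with $\rho\in\Pi$, $(a,\rho)\in b$\\
10. & $(F\to G)^-\star t\ps\pi$ & all $G^-\star(t)\nn_\nu\ps\pi$ with $\mu(\nu)=F^+$\\
11. & $(\forall x\,F)^-\star t\ps\pi$ & all $F^-[a]\star t\ps\pi$ with $a\in\MM$
\end{tabular}

\smallskip\noindent
Each position is the conclusion of at most one of the eleven rules.

\begin{lemma}\label{adeq}
Let $\WW$ be a set of positions closed under the rules, and let $\bbot$ be the set of processes in $\WW$. Then $\bbot$ is a pole, and
$\gamma_F\force F$ for each instruction $\gamma_F$.
\end{lemma}\noindent
It is a pole by rule 1. We prove, by induction on the $\varepsilon$-formula $F$ and for all parameters:

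\smallskip\noindent
(a)~~if $\pi\in\|F\|$, then $F^+\star\pi\in\WW$;\\
(b)~~if $t\force F$, then $F^-\star t\ps\pi\in\WW$ for every stack $\pi$.

\smallskip\noindent
Rules 4, 5, 8 and 9 settle the atomic formulas, and rules 7 and 11 the quantifier. For $F\to G$, claim (a) follows from rule 6, with
(b) for $F$ and (a) for $G$. Now let $t\force F\to G$ and $\mu(\nu)=F^+$. By rule 3 and (a), we have $\nn_\nu\force F$, so that
$(t)\nn_\nu\force G$. By (b) for~$G$, all the premises of rule 10 are in $\WW$. This proves (b) for $F\to G$.

\smallskip\noindent
Finally, $\gamma_F\force F$ by (a) and rule 2.
\qed

\smallskip\noindent
{\bfseries Definition.} Let $T$ be a set of sentences of ZF. Then $\QP_T$ is the set of terms generated, under application, by
the six combinators and the instructions $\gamma_F$ where $F$ is Bis, or an existence axiom which is an $\varepsilon$-sentence, or
$G^\circ$ with $G\in T$.

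\subsection*{Generic labellings}\noindent
Individuals may contain tokens, so $\varepsilon$-formulas can speak about them. If these formulas could also read the labels, we would
be exposed to the liar paradox. For this reason we choose $\mu$ generically.

\smallskip\noindent
Let $\QQ\subseteq\MM$ be the set of functions from an ordinal $<\kappa$ into $\MM$, ordered by extension. Let $\dot\WW$ be a $\QQ$-name for
the least set of positions which is closed under the rules for the generic labelling. This set is built in transfinitely many
stages.

\smallskip\noindent
For $p\in\QQ$ and a position $x$, write $\RR(p,x)$ if there is an ordinal $\zeta$ such that $p$ forces that $x$ enters $\dot\WW$ at a stage
$\le\zeta$. Let $r(p,x)$ be the least such $\zeta$. Write $(q,y)\prec(p,x)$ if $\RR(q,y)$, $\RR(p,x)$ and $r(q,y)<r(p,x)$.
The relation $\prec$ is well founded.

\begin{lemma}\label{inv}
Suppose $\RR(p,x)$ and $p\subseteq p'\in\QQ$.\\
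i)~~For some labelling which extends $p'$, the position $x$ is the conclusion of a rule.\\
ii)~~Suppose that this is not rule 7, and that $y$ is a premise for every labelling which extends $p'$. Then $(q,y)\prec(p,x)$ for some
$q\supseteq p'$.\\
iii)~~If $x=(\forall z\,F)^+\star\pi$, then $(q,F^+[a]\star\pi)\prec(p,x)$ for some $a\in\MM$ and some $q\supseteq p'$.
\end{lemma}\noindent
The condition $p'$ forces that $x$ enters $\dot\WW$ at a stage $\le r(p,x)$. So it forces that $x$ is the conclusion of a rule whose premises
have entered at earlier stages. Being a conclusion depends on at most one label, which gives (i). For (ii) and (iii), extend $p'$ so as to
decide the stage of the premise and, in (iii), the individual~$a$.
\qed

\section*{A structure built from indiscernibles}\noindent
In this section, we fix the following data.
\begin{itemize}
\item A structure $\mathfrak{M}$, obtained from $(\MM,\in)$ by adding finitely many relations and functions, and then Skolem functions for
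all formulas. Its language ${\cal L}$ is recursive. Its first order terms will be called \emph{expressions}, to distinguish them from the terms of the
algebra.
\item A recursive theory $\Sigma$, which consists of ZF, the Skolem axioms and finitely many other sentences true in $\mathfrak{M}$.
\item A finite set $\Theta$ of $\varepsilon$-sentences without parameters, whose function symbols are in ${\cal L}$.
\item A countable transitive model $\KK$ of a sufficiently large finite part of ZF. Its set of ordinals is denoted by $O$.
\end{itemize}
The arguments below apply finitely many axioms of ZF inside $\KK$. These axioms depend only on $\Sigma$ and $\Theta$, and ``sufficiently large''
means that they hold in $\KK$.

\subsection*{The generators}\noindent
For a totally ordered set $J$, take new constants $c_j$ $(j\in J)$. Let $\Ind(J)$ be the following set of sentences:

\smallskip\noindent
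(I1)~~$c_j$ is an ordinal, and $\rk e(c_{j_1},\ldots,c_{j_n})<c_j$, for each expression $e$ of ${\cal L}$ and all $j_1,\ldots,j_n<j$;

\smallskip\noindent
(I2)~~$\forall\vec{z}\,\big(\rk\vec{z}<c_j\to(\varphi(\vec{z},c_{\vec{k}})\leftrightarrow\varphi(\vec{z},c_{\vec{l}}\,))\big)$, for each
formula $\varphi$ of ${\cal L}$ and all increasing sequences $\vec{k},\vec{l}$ of the same length, with entries $\ge j$.

\smallskip\noindent
Here $\rk\vec{z}<c_j$ means that each entry of $\vec{z}$ has rank $<c_j$.

\begin{lemma}\label{indisc}
For each countable ordinal $\alpha$, $\mathfrak{M}$ has an expansion which satisfies $\Ind(\alpha)$.
\end{lemma}\noindent
Enumerate in type $\kappa$ the pairs $(\varphi,\vec{z})$, where $\varphi$ is a formula and $\vec{z}$ a sequence of parameters. There is a closed unbounded
set $C$ of infinite cardinals $\lambda$ such that $V_\lambda$ is closed under the functions of $\mathfrak{M}$, and the first $\lambda$ pairs are those
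with parameters in $V_\lambda$.

\smallskip\noindent
Let $s\subseteq C$ have $2n$ elements. If some pair with parameters in $V_{\min s}$ distinguishes the lower half of $s$ from its upper half, let
$f(s)=\xi+1$, where $\xi$ is the number of the first such pair. In all other cases let $f(s)=0$. Apply (E) to get a set $H$ whose order type is a limit
ordinal $\ge\alpha$.

\smallskip\noindent
One pair cannot distinguish each two of three consecutive blocks of $n$ elements, since there are only two truth values. Hence $f$ vanishes on the subsets of $H$.
We get (I2) by comparing $\vec{k}$ and $\vec{l}$ with a block above both. Finally, (I1) holds since $H\subseteq C$.
\qed

\smallskip\noindent
For each $\alpha\in O$, let $I_\alpha$ be a copy of the rational line. Colour its points with the elements of $\KK$ of rank $\alpha$, in such a
way that each colour is dense. Let $I$ be the disjoint union of the $I_\alpha$, and let $\chi:I\to\KK$ be the colouring. Order $J=O\sqcup I$ by
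$$0<I_0<1<I_1<\cdots<\alpha<I_\alpha<\cdots$$
The index $\alpha$ and the points of $I_\alpha$ are said to have \emph{level} $\alpha$. We put
$$\Sigma_0=\Sigma+\Ind(O)+\{c_i=\emptyset\;;\;i\in I\}\,;\qquad\Sigma_1=\Sigma+\Ind(J).$$

\noindent
{\bfseries Definition.} We write $\vdash\varphi$ if \emph{both} $\Sigma_0$ and $\Sigma_1$ prove $\varphi$. Let $\Sc$ be the set of closed
expressions, with the constants $c_j$ $(j\in J)$, where $e$ and $e'$ are identified when $\vdash e=e'$. For $\delta\in O$, let $\Sc_\delta$ be the set of
elements which can be written with constants of level $<\delta$.

\smallskip\noindent
The functions of $\mathfrak{M}$ act on $\Sc$, and each $\Sc_\delta$ is closed under them. Because of the Skolem axioms, the same is true of all operations
definable in ZF.

\smallskip\noindent
By lemma~\ref{indisc}, some expansion of $\mathfrak{M}$ satisfies $\Sigma_0$. Evaluation in this expansion is a map $h:\Sc\to\MM$ such that
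\begin{equation}\label{eval}
\vdash\varphi(\vec{x})\quad\mbox{implies}\quad\mathfrak{M}\models\varphi(h(\vec{x})).
\end{equation}
In particular, $\vdash$ is consistent. By the same lemma and compactness, $\Sigma_1$ is consistent. Hence the $c_j$ are distinct elements of $\Sc$.

\smallskip\noindent
{\small{\bfseries Remark.} The theory $\Sigma_0$ will give well-foundedness, through $h$. The theory $\Sigma_1$ keeps enough generators distinct to name all
the sets of $\KK$. The model $\KK$ has access to provability, but in general not to $h$.}

\begin{lemma}\label{levels}\ \\
i)~~If $x\in\Sc_\delta$, then $\vdash\rk x<c_\delta$.\\
ii)~~If $\vdash\rk y<c_\delta$, then $y\in\Sc_{\delta+\omega}$.\\
iii)~~If $\delta$ is a limit ordinal, $x\in\Sc_\delta$ and $\vdash\rk y<\rk x$, then $y\in\Sc_\delta$.
\end{lemma}\noindent
i)~~This is (I1).

\smallskip\noindent
ii)~~Write $y=e(c_{\vec{\jmath}},c_{\vec{k}})$, where the entries of $\vec{\jmath}$ have level $<\delta$, and $k_1<\cdots<k_n$ have level $\ge\delta$.
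Choose $l_m$ of level $\delta+m$, with $l_m\in O$ if and only if $k_m\in O$. Apply (I2) with $j=\delta$ and the parameters $y,c_{\vec{\jmath}}$. It shows that
$\Sigma_1$ proves $y=e(c_{\vec{\jmath}},c_{\vec{l}}\,)$. The same argument works in $\Sigma_0$, once the $c_i$ $(i\in I)$ are replaced with $\emptyset$.

\smallskip\noindent
iii)~~We have $x\in\Sc_\beta$ for some $\beta<\delta$, and $\beta+\omega\le\delta$. Apply (i) and (ii).
\qed

\subsection*{Tame relations}\noindent
Let $\Gamma$ be the group of permutations of $I$ which preserve the order and the colours. Fixing $O$ pointwise, it preserves $\Sigma_0$ and $\Sigma_1$. So it acts
on $\Sc$ and preserves $\vdash$.

\smallskip\noindent
A \emph{pattern} is a finite sequence $(u_1,\ldots,u_m)$ of elements of $\KK$, with non decreasing ranks. An \emph{instance} of it is a sequence
$i_1<\cdots<i_m$ in $I$ with these colours. By density, each instance of a subsequence of a pattern extends to an instance of the whole pattern. By the back and
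forth method, the instances of a pattern form one orbit of $\Gamma$.

\smallskip\noindent
A \emph{description} consists of a pattern and a finite sequence of expressions $\vec{e}\,(z_1,\ldots,z_m)$, which may contain the constants $c_\alpha$
$(\alpha\in O)$. It \emph{describes} the sequences $\vec{e}\,(c_{i_1},\ldots,c_{i_m})$ given by the instances of the pattern. These form one orbit of $\Gamma$.
The description has \emph{level $<\delta$} if the ranks of its colours and the indices of its constants are $<\delta$.

\smallskip\noindent
Descriptions are elements of $\KK$. Each finite sequence from $\Sc_\delta$ has a description of level $<\delta$. If $\delta$ is a limit ordinal, such a
description has rank $<\delta$.

\smallskip\noindent
{\bfseries Definition.} A relation on $\Sc$ is \emph{tame} if it is invariant under $\Gamma$, and the set of descriptions of its elements is definable
in $\KK$, with parameters.

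\begin{lemma}\label{tame}\ \\
i)~~For each formula $\varphi$ of ${\cal L}$, the relation $\vdash\varphi(\vec{x})$ is tame.\\
ii)~~The relation ``$d$ and $d'$ describe the same orbit'' is definable in $\KK$.\\
iii)~~Each $\Sc_\delta$ is tame, and so is each relation which is first order definable from tame relations.
\end{lemma}\noindent
A proof mentions finitely many constants. Given an instance of a pattern, the axioms of $\Sigma_0$ and $\Sigma_1$ which concern its constants and the $c_\alpha$ can be read
off from the pattern. So, if $d$ describes $\vec{x}$, then $\vdash\varphi(\vec{x})$ holds if and only if the pattern of $d$ can be enlarged to one
with whose variables the two required proofs can be written. This is a statement about finite sequences in $\KK$, and $\Sigma$ is recursive. Hence (i).

\smallskip\noindent
Two descriptions describe the same orbit if and only if their patterns embed in a common one, in which the corresponding expressions are provably equal.
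Hence (ii).

\smallskip\noindent
For (iii), the case of $\Sc_\delta$ follows from (ii). Boolean operations and changes of variables are immediate. Finally, $d$ describes an element of
$\exists y\,R(\vec{x},y)$ if and only if some description of an element of $R$, with its last expression removed, describes the same orbit as~$d$.
\qed

\subsection*{The membership relation}\noindent
The constructors of the algebra act on $\Sc$. The \emph{good terms} and \emph{good stacks} are the elements of $\Sc$ generated by $(t)u$, $t\ps\pi$ and $\kk_\pi$ from:
\begin{itemize}
\item the six combinators, the $\gamma_F$ with $F\in\Theta$, and the $\nn_{c_\alpha}$ with $\alpha\in O$;
\item $\pi_0$, and the $\sigma_{(c_i,w,y)}$ such that $i\in I$, $w,y\in\Sc$, and some description of $(w,y)$ belongs to the colour $\chi(i)$.
\end{itemize}
For $x,y\in\Sc$, we put:

\smallskip
\centerline{$y\eps x$ \ if and only if \ $\vdash(y,\pi)\in x$ for some good stack $\pi$.}

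\smallskip\noindent
Thus $\Sc$ interprets the $\varepsilon$-formulas whose function symbols are in ${\cal L}$.

\smallskip\noindent
The set of good stacks is tame. Indeed, an element is a good stack if and only if it is provably equal to a finite combination of the above generators, and this
is expressed in $\KK$ by enlarging its pattern, as in lemma~\ref{tame}. It follows that \emph{every $\varepsilon$-formula defines a tame relation}.

\smallskip\noindent
If $y\eps x$, then $\vdash\rk y<\rk x$. So $\varepsilon$ is well founded, by~(\ref{eval}). By lemma~\ref{levels}(iii), if $\delta$ is a limit ordinal, then
$\Sc_\delta$ contains the $\varepsilon$-elements of its elements. We say that $x$ \emph{names} the set $\{y\in\Sc\;;\;y\eps x\}$.

\begin{lemma}\label{names}
Let $\delta\in O$ be a limit ordinal, $R$ a tame relation and $\vec{a}$ a sequence of parameters in $\Sc$. Then
$Z=\{y\in\Sc_\delta\;;\;R(y,\vec{a})\}$ is named by an element of $\Sc_{\delta+1}$.
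\end{lemma}\noindent
Fix expressions for $\vec{a}$. Let $w\in\Sc_\delta$ be the tuple of those $c_i$, with $i\in I$ of level $<\delta$, which occur in them.

\smallskip\noindent
Every $g\in\Gamma$ which fixes $w$ preserves $Z$. Indeed, $g$ fixes the indices occurring in $w$, since the $c_i$ are distinct. Let $g'\in\Gamma$ agree with $g$ on the levels
$<\delta$ and be the identity on the others. Then $g'$ fixes $\vec{a}$, so it preserves $Z$; and $g,g'$ agree on $\Sc_\delta$.

\smallskip\noindent
Let $D$ be the set of descriptions of level $<\delta$ of the pairs $(w,y)$ with $y\in Z$. By lemma~\ref{tame}, it is definable in $\KK$ from a description of
$(w,\vec{a})$. So $D\in\KK$, and its rank is $\le\delta$. By the previous paragraph, $(w,y)$ has a description in $D$ if and only if $y\in Z$. Choose $i\in I$ with
$\chi(i)=D$, and let $x\in\Sc_{\delta+1}$ be the expression
$$\{(z,\sigma_{(c_i,w,z)})\;;\;\rk z<c_\delta\}.$$
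Then $y\eps x$ if and only if $\vdash\rk y<c_\delta$ and $\sigma_{(c_i,w,y)}$ is good. The constructors are provably injective, with disjoint ranges. Therefore this stack is good
only by the clause which concerns the triple $(c_i,w,y)$ itself, that is, exactly when $y\in Z$. By lemma~\ref{levels}(i), $x$ names $Z$.
\qed

\begin{theorem}\label{aux}
The structure $\Sc$ satisfies {\rm Bis} and the existence axioms which belong to $\Theta$. For each sentence $G$ of ZF, we have
$\Sc\models G^\circ$ if and only if $\KK\models G$.
\end{theorem}\noindent
\emph{Existence axioms.} Let $\delta$ be a limit ordinal such that $\Sc_\delta$ contains the given individuals and the parameters $\vec{a}$. Comprehension follows from
lemma~\ref{names}. A name of $\Sc_\delta$ witnesses pairing and union. A name of $\Sc_{\delta+\omega}$ witnesses the power set axiom, because the bound $\delta+1$
in lemma~\ref{names} does not depend on the parameters.

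\smallskip\noindent
For collection and infinity, consider the least $\beta$ such that $\Sc_\beta$ contains a $v$ with $F[u,v,\vec{a}]$, when there is one. It is definable in $\KK$ from
any description of $(u,\vec{a})$. By replacement in $\KK$, it is bounded as $u$ ranges over $\Sc_\delta$. Iterating this $\omega$ times in $\KK$, we get a limit
ordinal $\delta'\ge\delta$ such that each $u\in\Sc_{\delta'}$ which has a witness has one in $\Sc_{\delta'}$. A name of $\Sc_{\delta'}$ is as required.

\smallskip\noindent
\emph{The collapse.} Put $\val(x)=\{\val(y)\;;\;y\eps x\}$. This depends only on the orbit of~$x$. For a limit $\delta$, consider the descriptions of level
$<\delta$ of single elements. Let $d'$ precede $d$ if $y\eps x$ for some $y$ described by $d'$ and some $x$ described by $d$. This relation belongs to $\KK$. It is
well founded, since $\Gamma$ allows us to lift a decreasing sequence of descriptions to a decreasing sequence in $\Sc$. Its Mostowski collapse, computed in $\KK$, sends a description of $x$
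to $\val(x)$. So $\val(x)\in\KK$, and it is definable in $\KK$ from any description of $x$.

\smallskip\noindent
We show by $\in$-induction that each $u\in\KK$ is a value of $\val$. By the induction hypothesis and replacement in $\KK$, there is a limit $\delta$ such that
$u\subseteq\val[\Sc_\delta]$. A name of the tame set $\{y\in\Sc_\delta\;;\;\val(y)\in u\}$ has the value $u$.

\smallskip\noindent
\emph{Equivalence.} We claim that $\Sc\models x\approx y$ if and only if $\val(x)=\val(y)$. If $r$ witnesses $x\approx y$, then $\sim_r$ is a symmetric
bisimulation, and induction on $\varepsilon$ shows that related elements have the same value. Conversely, let $x,y\in\Sc_\delta$ have the same value, with $\delta$ a limit. Let $r$ name the
set of those $w\in\Sc_{\delta+\omega}$ whose $\varepsilon$-elements are in $\Sc_\delta$ and all have the same value. By lemma~\ref{names}, $u\sim_rv$ holds exactly when
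$u,v\in\Sc_\delta$ and $\val(u)=\val(v)$. So $r$ witnesses $x\approx y$.

\smallskip\noindent
The claim gives Bis. It also shows that $\val$ maps $\Sc$ onto $\KK$, and turns the translations of $\notin$ and $\subset$ into true non-membership and
inclusion. The last assertion follows.
\qed

\section*{Coherence}

\begin{theorem}\label{coh}
Let $T$ be a locally transitive extension of ZF, and $\theta\in\QP_T$. Then the empty condition forces $\theta\star\pi_0\notin\dot\WW$.
\end{theorem}\noindent
Otherwise, $\RR(p,\theta\star\pi_0)$ holds for some $p$. We shall construct an infinite decreasing sequence for~$\prec$.

\smallskip\noindent
{\bfseries Choice of the data.} Let $\Theta$ be the finite set of sentences $F$ such that $\gamma_F$ occurs in $\theta$, and $\Phi$ the finite set of their subformulas. Let
$\mathfrak{M}$ contain $\RR$, $\prec$ and the function symbols of $\Phi$. We put in $\Sigma$ the following true sentences:
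\begin{itemize}
\item $\exists p\,\RR(p,\theta\star\pi_0)$;
\item $(q,y)\prec(p,x)$ implies $\RR(q,y)$, which implies that $q$ is a function on an ordinal;
\item the assertions of lemma~\ref{inv}, written out for each step of execution, for tokens, for each $\gamma_F$ with $F\in\Theta$, and for each
$F^+$ and $F^-$ with $F\in\Phi$.
\end{itemize}
They are finite in number, because terms, stacks, conditions and parameters are universally quantified. For instance, if $F\to G$ is in $\Phi$, one of them is the universal closure of:
if $x=(F\to G)^-[\vec{a}]\star t\ps\pi$, $\RR(p,x)$, $p\subseteq p'\in\QQ$ and $p'(\nu)=F^+[\vec{a}]$, then
$(q,G^-[\vec{a}]\star(t)\nn_\nu\ps\pi)\prec(p,x)$ for some $q\supseteq p'$.

\smallskip\noindent
Now that $\Sigma$ and $\Theta$ are fixed, choose a countable transitive model $\KK$ of the required finite part of ZF and of the finitely many $G\in T$ used
in $\theta$. It exists because $T$ is locally transitive. By theorem~\ref{aux}, all the sentences of $\Theta$ are true in $\Sc$.

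\smallskip\noindent
{\bfseries States.} For $F\in\Phi$ and $\vec{a}$ in $\Sc$, the element $F^+[\vec{a}]$ of $\Sc$ is called a \emph{good signed formula} if $\Sc\models F[\vec{a}]$, and
so is $F^-[\vec{a}]$ if $\Sc\models\neg F[\vec{a}]$. A \emph{good position} is an element $\eta\star\pi$ of $\Sc$, where $\pi$ is a good stack and $\eta$ is a good term or a good signed
formula.

\smallskip\noindent
A \emph{state} is a triple $(p,x,\delta)$, where $\delta\in O$, $p\in\Sc_\delta$ and $x$ is a good position, such that $\vdash\RR(p,x)$ and:

\smallskip\noindent
$(*)$\quad for each $\alpha<\delta$, we have $\vdash(c_\alpha,m)\in p$ for some $m$ which is $\emptyset$ or a good signed formula.

\smallskip\noindent
There is a state $(p,\theta\star\pi_0,0)$, where $p$ is the Skolem constant for the first sentence above. We show that each state $(p,x,\delta)$ is followed by a state
$(q,y,\delta')$ such that $\vdash(q,y)\prec(p,x)$. By~(\ref{eval}), this contradicts the well-foundedness of $\prec$.

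\smallskip\noindent
{\bfseries Extension of the condition.} Let $\beta\ge\delta$, and let $m\in\Sc_\beta$ be $\emptyset$ or a good signed formula. By lemma~\ref{levels}(i), the domain of $p$
is provably below $c_\delta$. Let $p[\beta,m]\in\Sc_{\beta+1}$ denote the extension of $p$ to the domain $c_\beta+1$ which has the value $m$ at $c_\beta$, and
$\emptyset$ at all other new points. It satisfies $(*)$ with $\beta+1$ in place of $\delta$.

\smallskip\noindent
It is enough to find such a $p'=p[\beta,m]$ and a good position $y\in\Sc_{\beta+1}$ with
\begin{equation}\label{step}
\vdash\exists q\,\big(q\supseteq p'\land(q,y)\prec(p,x)\big),
\end{equation}
where $\beta$ is so large that $x\in\Sc_\beta$. Indeed, a Skolem function applied to $p,p',x,y$ then gives a witness $q\in\Sc_{\beta+1}$, and $(q,y,\beta+1)$ is a state.

\smallskip\noindent
{\bfseries Choice of the premise.} Fix a construction of $x$ as a good position. A good stack is a finite sequence of good terms on top of a good stack constant. If the head of $x$ needs
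arguments, there are enough of them; otherwise lemma~\ref{inv}(i) would give $\vdash\neg\RR(p,x)$.

\smallskip\noindent
We take $\beta\ge\delta$ such that $\Sc_\beta$ contains the constituents of $x$ and the witnesses chosen in cases 9 and 11 below. We take $m=\emptyset$, except in case 10.
The cases are numbered like the rules. In each case which can occur, (\ref{step}) follows from the instance of lemma~\ref{inv} which we have put in $\Sigma$.
\begin{enumerate}
\item The head of $x$ is an application, a combinator or a continuation. Let $y$ be the reduct of $x$. It is built from good terms and stacks.
\item $x=\gamma_F\star\pi$. Then $F\in\Theta$ is true in $\Sc$. Let $y=F^+\star\pi$.
\item $x=\nn_{c_\alpha}\star\pi$. Take $\beta>\alpha$. By $(*)$ for $p'$, we have $\vdash p'(c_\alpha)=s$, where $s$ is $\emptyset$ or a good signed formula. The first
possibility is excluded by lemma~\ref{inv}(i). Let $y=p'(c_\alpha)\star\pi$.
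\item The head is not $\bot^+$, since $\bot$ is false.
\item If $x=(a\neps b)^+\star\pi$, lemma~\ref{inv}(i) gives $\vdash(a,\pi)\in b$. Since $\pi$ is good, $a\eps b$ holds in $\Sc$. So this case does not occur.
\item $x=(F\to G)^+\star t\ps\pi$. If $F$ is false in $\Sc$, let $y=F^-\star t\ps\pi$. Otherwise $G$ is true; let $y=G^+\star\pi$.
\item $x=(\forall z\,F)^+\star\pi$. By lemma~\ref{inv}(iii), a Skolem function applied to $p$, $p'$ and the constituents of $x$ gives $a\in\Sc_{\beta+1}$ such that (\ref{step}) holds for
$y=F^+[a]\star\pi$. This position is good, since $\Sc\models\forall z\,F$.
\item $x=\bot^-\star t\ps\pi$. Let $y=t\star\pi$.
\item $x=(a\neps b)^-\star t\ps\pi$. Then $a\eps b$, so there is a good stack $\rho$ such that $\vdash(a,\rho)\in b$. By its construction, $\rho$ is provably a stack. Let $y=t\star\rho$.
\item $x=(F\to G)^-\star t\ps\pi$. Then $F$ is true and $G$ is false in $\Sc$. Let $m=F^+$ and $y=G^-\star(t)\nn_{c_\beta}\ps\pi$.
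\item $x=(\forall z\,F)^-\star t\ps\pi$. Choose $a\in\Sc$ such that $F[a]$ is false, and let $y=F^-[a]\star t\ps\pi$.
\end{enumerate}
So the next state always exists.
\qed

\smallskip\noindent
We do not need a generic extension of the universe, since $\kappa$ dense sets are enough.

\begin{lemma}\label{label}
There exist a labelling $\mu$ and a set $\WW$ of positions, closed under the rules for~$\mu$, such that each element of $\WW$ is forced into $\dot\WW$ by
some condition.
\end{lemma}\noindent
For a position $x$, let $D_x$ be the set of conditions $p$ which force $x\in\dot\WW$, or which force $x\notin\dot\WW$ and satisfy one of the following:
\begin{itemize}
\item $x$ is not the conclusion of a rule for any labelling which extends $p$;
\item $x$ is the conclusion of rule 7;
\item some $y$ is a premise of $x$ for every labelling which extends $p$, and $p$ forces $y\notin\dot\WW$.
\end{itemize}
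Since $\dot\WW$ is forced to be closed under the rules, $D_x$ is dense. There are $\kappa$ positions, and $\QQ$ is closed under unions of chains of length $<\kappa$. So there
is an increasing sequence of conditions which meets every $D_x$, and whose union $\mu$ has domain $\kappa$. Let $\WW$ be the set of positions forced into $\dot\WW$ by some member of
this sequence.

\smallskip\noindent
Suppose that $x\notin\WW$ is the conclusion of a rule for $\mu$. Take $p\in D_x$ in the sequence; it forces $x\notin\dot\WW$. For rule 7, $p$ forces every possible premise out of $\dot\WW$. For the other rules,
it forces one of the premises out. Hence $\WW$ is closed under the rules.
\qed

\section*{The theories of the realizability models}\noindent
Fix $\mu$ and $\WW$ as in lemma~\ref{label}, and let $\bbot$ be the set of processes in $\WW$. Let ${\cal A}_T$ be the class algebra with this pole, and with $\QP_T$ as its set of proof-like
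terms. Only $\QP_T$ depends on $T$, and it is countable.

\begin{theorem}\label{main}
Let $\kappa$ be an inaccessible cardinal which satisfies {\rm(E)}, and $T$ a set of sentences which contains ZF. The following are equivalent:\\
i)~~some coherent class algebra over $V_\kappa$ realizes \ZFe\ and $T$;\\
ii)~~each finite subset of $T$ has a transitive model;\\
iii)~~$T$ is consistent with the set of true $\Pi^1_2$ sentences.\\
When they hold, the algebra ${\cal A}_T$ satisfies (i).
\end{theorem}\noindent
(i) $\Rightarrow$ (ii): Let $G$ be a finite conjunction of members of $T$. If $G$ had no transitive model, both $G$ and $\neg G$ would be realized, by proposition~\ref{nec}. So the algebra would
not be coherent.

\smallskip\noindent
(ii) $\Rightarrow$ (i): By theorem~\ref{coh} and lemma~\ref{label}, we have $\theta\star\pi_0\notin\bbot$ for all $\theta\in\QP_T$. So ${\cal A}_T$ is coherent. If $F$ is an existence axiom, then $F^\circ$ is an
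existence axiom and an $\varepsilon$-sentence. Hence, by lemma~\ref{adeq}, the algebra realizes Bis, and $F^\circ$ whenever $F$ is an existence axiom or a member of $T$. By lemma~\ref{elim}, it realizes these
$F$ themselves. The other axioms of \ZFe\ are realized by proposition~\ref{nec}.

\smallskip\noindent
(ii) $\Rightarrow$ (iii): By Mostowski's absoluteness theorem, each transitive model of a suitable finite part of ZF satisfies all true $\Pi^1_2$ sentences. Apply compactness.

\smallskip\noindent
(iii) $\Rightarrow$ (ii): Let $G$ be a finite conjunction of members of $T$. By reflection, $T$ proves that $G$ has a transitive model. By L\'evy--Shoenfield absoluteness, it proves that $G$ has one in $L$, and hence a countable one.
The last statement is $\Sigma^1_2$, so it is true by~(iii).
\qed

\begin{corollary}\label{single}
A sentence of ZF is realized in ${\cal A}_{\rm ZF}$ if and only if it is provable from ZF and the true $\Pi^1_2$ sentences. Every transitive model of ZF is elementarily equivalent
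to ${\cal N}_\in$, for some realizability model ${\cal N}$ of ${\cal A}_{\rm ZF}$.
\end{corollary}\noindent
Put $T=\mbox{ZF}+\neg G$. If $G$ is not provable in this way, then ${\cal A}_T$ is coherent and realizes $\neg G$. Since $\QP_{\rm ZF}\subseteq\QP_T$, the algebra ${\cal A}_{\rm ZF}$ does not realize $G$.
If $G$ is provable, then some finite part of $T$ has no transitive model, and $G$ is realized by proposition~\ref{nec}.

\smallskip\noindent
It follows that the complete theory of a transitive model of ZF is consistent with the realized formulas.
\qed

\begin{corollary}
The algebra ${\cal A}_{\rm ZF}$ has a realizability model ${\cal N}$ in which some $\Sigma^1_2$ sentence true in $\MM$ is false. The classes $L^{\cal N}$ and $L^{\MM}$ are not elementarily
equivalent.
\end{corollary}\noindent
The sentence ``ZF has a countable transitive model'' is true in $\MM$, and therefore in $L^{\MM}$. The minimal transitive model of ZF satisfies $V=L$ and the negation of this sentence. Apply
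corollary~\ref{single} to this model.
\qed

\smallskip\noindent
{\small{\bfseries Remarks.}\\
In~\cite{K3}, the ultrafilter on $\gimel2$ is obtained by means of the individual $\gimel\Pi$, which parametrizes the witnesses of all formulas. A class algebra has, in general, no such individual.\\
Suppose $V=L$. Then each of the theories ZFC + ``there is a supercompact cardinal'' and ZF + AD holds in a realizability model over $L_\kappa$, provided that it has a transitive model. By Shoenfield's theorem, it is enough for this that it
have one in some outer model of $L$.\\
We do not know whether theorem~\ref{main} holds for every inaccessible $\kappa$. Nor do we know whether a class algebra which is first order definable in $\MM$, and realizes \ZFe, can change the theory of $L$.}

\end{document}
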